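\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\begin{document}

\title[Rank and crank polynomials modulo powers of $5$ and $7$]{Congruences for the rank and crank polynomials\\ modulo powers of $5$ and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank and the crank explain Ramanujan's partition congruences modulo $5$ and $7$, but neither is equidistributed modulo $25$. We show that both nevertheless satisfy congruences for all powers of these primes. If $24n\equiv1\pmod{5^a}$, then the crank polynomial of $n$ lies in the $a$th power of the ideal generated by $5$ and the fifth cyclotomic polynomial. This lifts Watson's theorem with no loss in the exponent. For the rank there is exactly one obstruction to the same statement, namely Andrews' function $\spt(n)$. Parallel results hold for $7$. We deduce explicit congruences for rank and crank classes modulo every power of $5$ and $7$, for moments of every order, and for all the higher order spt-functions.
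\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dyson \cite{Dy} introduced the rank of a partition, and Andrews and Garvan \cite{AG} the crank, to account for Ramanujan's congruences for $p(n)$. Let $R_n(\zeta)$ and $C_n(\zeta)$ be the Laurent polynomials that count the partitions of $n$ by rank and by crank, with the usual convention for $C_1$. With $E(q)=\prod_{n\ge1}(1-q^n)$, their generating functions are \cite{AG,ASD,Ga88}
\begin{align}
R(\zeta;q)&=\sum_{n\ge0}R_n(\zeta)q^n=\frac{1-\zeta}{E(q)}\sum_{m\in\Z}\frac{(-1)^mq^{m(3m+1)/2}}{1-\zeta q^m},\label{eq:Rgen}\\
C(\zeta;q)&=\sum_{n\ge0}C_n(\zeta)q^n=\prod_{m\ge1}\frac{1-q^m}{(1-\zeta q^m)(1-\zeta^{-1}q^m)}.\label{eq:Cgen}
\end{align}
Let $\ell=5$ or $7$. If $24n\equiv1\pmod\ell$, then both statistics are equidistributed modulo $\ell$ \cite{ASD,AG}. That is, the cyclotomic polynomial $\Phi_\ell(\zeta)$ divides $R_n(\zeta)$ and $C_n(\zeta)$. Setting $\zeta=1$ gives $\ell\mid p(n)$.

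For higher powers, put
$$
e(a)=\begin{cases}a&\text{if $\ell=5$,}\\ \fl{a/2}+1&\text{if $\ell=7$,}\end{cases}
$$
and suppose that $a\ge1$ and $24n\equiv1\pmod{\ell^a}$. Watson \cite{Wa} proved that
\begin{equation}\label{eq:watson}
p(n)\equiv0\pmod{\ell^{e(a)}}.
\end{equation}
Garvan \cite{Ga12} found companions to this for Andrews' smallest parts function \cite{An}. If $n'$ is defined by $24n-1=\ell^2(24n'-1)$, they are
\begin{align}
\spt(n)&\equiv0\pmod{\ell^{\fl{(a+1)/2}}},\label{eq:garvan1}\\
\spt(n)+\ell\spt(n')&\equiv0\pmod{\ell^{c(a)}}\qquad(a\ge3),\label{eq:garvan2}
\end{align}
where $c(a)=2a-3$ for $\ell=5$ and $c(a)=\fl{(3a-2)/2}$ for $\ell=7$.

One would like to see these congruences in the rank and the crank. Equidistribution modulo $25$ fails for both statistics, already at $n=24$. We show that a natural consequence of equidistribution survives. Let
$$
\fa=\bigl(\ell,\Phi_\ell(\zeta)\bigr)\subset\Z[\zeta,\zeta^{-1}].
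$$
Every $\Phi_{\ell^j}$ with $j\ge1$ lies in $\fa$. So the polynomial of a statistic that is equidistributed modulo $\ell^N$ lies in $\fa^N$. In turn, the value at $\zeta=1$ of any element of $\fa^N$ is a multiple of $\ell^N$.

\begin{theorem}\label{thm:main}
Let $\ell=5$ or $7$, let $a\ge1$, and suppose that $24n\equiv1\pmod{\ell^a}$. Then
\begin{align}
C_n(\zeta)&\in\fa^{e(a)},\label{eq:crank}\\
R_n(\zeta)&\in\fa^{\fl{(a+1)/2}},\label{eq:rank1}\\
R_n(\zeta)+\ell R_{n'}(\zeta)&\in\fa^{e(a-2)+1}\qquad(a\ge3).\label{eq:rank2}
\end{align}
For every $a$, the exponent in \eqref{eq:rank1} is best possible.
\end{theorem}

Watson's theorem is the case $\zeta=1$ of \eqref{eq:crank}. The gap between \eqref{eq:crank} and \eqref{eq:rank1} is caused by the spt-function alone. To say this precisely, let $v$ be the $\ell$-adic valuation. For a power series with rational coefficients we write
\begin{equation}\label{eq:moddef}
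\sum_{k\ge0}p_kz^k\equiv0\pmod{\fa^N}\quad\text{if}\quad v(p_k)\ge N-\frac{k}{\ell-1}\ \text{ for all $k$.}
\end{equation}
For a Laurent polynomial in $\zeta=e^z$ with integer coefficients, this means membership in $\fa^N$ (Lemma \ref{lem:ideal}).

\begin{theorem}\label{thm:obstruction}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:obstruction}
R_n(e^z)+2z\sinh(z/2)\,\spt(n)\equiv0\pmod{\fa^{e(a)}}.
\end{equation}
\end{theorem}

These theorems contain many congruences of the usual kind. Let $N(r,t,n)$ and $M(r,t,n)$ count the partitions of $n$ whose rank, respectively crank, is $r$ modulo $t$. Let $\spt_k(n)$ be the $k$th order spt-function of \cite{Ga11}. If $24n\equiv1\pmod{\ell^a}$, then for all $r$ and all $j,k\ge1$,
\begin{align}
M(r,\ell^j,n)&\equiv0\pmod{\ell^{\fl{e(a)/\ell^{j-1}}-1}},\label{eq:Mclass}\\
N(r,\ell^j,n)&\equiv0\pmod{\ell^{\fl{(a+1)/(2\ell^{j-1})}-1}},\label{eq:Nclass}\\
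\spt_k(n)&\equiv\frac{(-1/16)^{k-1}}{2k-1}\binom{2k-2}{k-1}\spt(n)\pmod{\ell^{e(a)-\fl{2k/(\ell-1)}}}.\label{eq:sptk}
\end{align}
A congruence between rational numbers refers to the valuation of their difference.

Mahlburg \cite{Ma} and Bringmann and Ono \cite{BO} proved that crank and rank classes satisfy congruences modulo prime powers, and Bringmann, Garvan and Mahlburg \cite{BGM} treated moments. These are existence theorems, whose progressions involve auxiliary primes. Wang and Yang \cite{WY} obtained explicit families for moments and spt-functions of small order from the quotients $E_{w}/\eta$ with $w\le14$; see also Williams \cite{Wi}. The value $\zeta=-1$ was studied by Chen, Chen and Garvan \cite{CCG}. Our theorems treat all orders at once, on Ramanujan's own progressions.

The restriction on $\ell$ is almost forced. For $\ell\ge13$, both \eqref{eq:crank} and \eqref{eq:rank1} fail with exponent $1$ when $a=1$, by a theorem of Ahlgren and Boylan \cite{AB}. For $\ell=11$, \eqref{eq:rank1} fails because $\spt(6)=26$. We have not decided whether Atkin's congruences modulo powers of $11$ \cite{At67} lift to the crank.

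The key step in \cite{Ga12} is to remove the nonmodular part of the spt generating function with Atkin's operator $U$. In Section \ref{sec:atkin} we do this for the whole rank generating function, and express the result by means of the $\ell$-torsion points of an elliptic curve. In Section \ref{sec:congs} we extend the method of modular equations of Watson \cite{Wa} and Atkin \cite{At68} to quasimodular forms of every weight. We then prove the estimates that feed it, one for the Weierstrass sigma-function and one for the torsion points. Section \ref{sec:apps} contains the consequences.

\section{The Atkin operator and the rank}\label{sec:atkin}

In this section $\ell\ge5$ is any prime. We write $q=e^{2\pi i\tau}$ and $\zeta=e^z$, and $\chi$ is the Kronecker symbol $\left(\frac{12}{\cdot}\right)$. As usual $\eta$ is the Dedekind eta-function, and $E_w$ is the Eisenstein series with constant term $1$. Put
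$$
Z=\frac{\eta(\ell^2\tau)}{\eta(\tau)},\qquad \tau_j=\tau+\frac{24j}{\ell}\quad(0\le j<\ell).
$$
The operator $U\colon\sum c(n)q^n\mapsto\sum c(\ell n)q^n$ satisfies
\begin{equation}\label{eq:U}
(Uf)(\ell\tau)=\frac1\ell\sum_{j=0}^{\ell-1}f(\tau_j).
\end{equation}
The function $Z$ is modular on $\Gamma_0(\ell^2)$, and $U$ takes weakly holomorphic forms on $\Gamma_0(\ell^2)$ to such forms on $\Gamma_0(\ell)$ \cite{AL}. For even $w\ge0$, let $\cM_w$ be the space of weakly holomorphic forms of weight $w$ on $\Gamma_0(\ell)$ whose expansions lie in $\Q[[q]]$.

We define
\begin{equation}\label{eq:sigma}
\sigma(\tau,z)=2\sinh(z/2)\prod_{m\ge1}\frac{(1-\zeta q^m)(1-\zeta^{-1}q^m)}{(1-q^m)^2}=e^{E_2(\tau)z^2/24}\,\sigma_W(\tau,z),
\end{equation}
where $\sigma_W$ is the Weierstrass sigma-function of the lattice $2\pi i(\Z+\tau\Z)$. This lattice has invariants $g_2=E_4/12$ and $g_3=-E_6/216$. For integers $m$, $k$ we have
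\begin{equation}\label{eq:sigmatrans}
\sigma(\tau,z+2\pi i(m\tau+k))=(-1)^{m+k}q^{-m^2/2}\zeta^{-m}\sigma(\tau,z).
\end{equation}
We normalize the rank generating function as
\begin{equation}\label{eq:Ddef}
D(\tau,z)=\frac{zE(q)R(\zeta;q)}{2\sinh(z/2)}=\sum_{w\ge0\text{ even}}D_w(\tau)z^w,
\end{equation}
and set
\begin{equation}\label{eq:Gdef}
G(\tau,z)=U(ZD)(\tau,z)-\frac{\chi(\ell)}{\ell}D(\ell\tau,\ell z)=\sum_{w\ge0\text{ even}}G_w(\tau)z^w.
\end{equation}

Let $\Lambda=2\pi i(\Z+\ell\tau\Z)$, and let $\wp$ be its Weierstrass function. For $P\in\C/\Lambda$ put $x_P=\wp(P)$ and $y_P=\wp'(P)$. The subgroups of order $\ell$ of $\C/\Lambda$ are
$$
H_j=\langle2\pi i\tau_j\rangle\quad(0\le j<\ell),\qquad H_\infty=\langle2\pi i/\ell\rangle .
$$
For each of them let $H_j^*=(H_j\setminus\{0\})/\{\pm1\}$ and $\psi_j(X)=\prod_{P\in H_j^*}(X-x_P)$. Finally, put $Z_j=Z(\tau_j)$ for $0\le j<\ell$, and $Z_\infty=-\chi(\ell)$. The following is a two-variable counterpart of \cite[Theorem 2.2]{Ga12}.

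\begin{theorem}\label{thm:G}
We have
\begin{equation}\label{eq:Gformula}
G(\ell\tau,z)=\frac{z}{\ell\,\sigma(\ell\tau,z)^{3\ell}}\sum_{j}Z_j\sum_{P\in H_j^*}\frac1{\psi_j'(x_P)^3\,y_P^2\,(\wp(z)-x_P)},
\end{equation}
where $j$ runs over $0,\dots,\ell-1,\infty$. Moreover, the coefficient of $z^w$ in $e^{\ell E_2z^2/8}G(\tau,z)$ lies in $\cM_w$.
\end{theorem}

\begin{proof}
There are four steps.

\smallskip\noindent
Part (i). \emph{The shift equation.} Let $S(\zeta)$ be the sum over $m$ in \eqref{eq:Rgen}, and let
$$
\Omega(\tau,z)=\frac{D(\tau,z)}{z\,\eta(\tau)}=-\frac{\zeta^{1/2}S(\zeta)}{\eta(\tau)}.
$$
This function is odd in $z$, and it changes sign under $z\mapsto z+2\pi i$. As in \cite{ASD}, replace $m$ by $m-1$ in $S(\zeta q)$ and use
$$
\frac{x^{-3}}{1-\zeta x}=\frac{\zeta^3}{1-\zeta x}+x^{-3}+\zeta x^{-2}+\zeta^2x^{-1}
$$
with $x=q^m$. The pentagonal number theorem gives
$$
S(\zeta q)=-q\zeta^3S(\zeta)+(1-q\zeta^2)E(q).
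$$
This is the case $m=1$ of
\begin{equation}\label{eq:shift}
(-1)^mq^{-3m^2/2}\zeta^{-3m}\,\Omega(\tau,z+2\pi im\tau)=\Omega(\tau,z)-\sum_{0<k<6m}\chi(k)q^{-k^2/24}\zeta^{-k/2}.
\end{equation}
The case of general $m\ge1$ follows by iteration, since $\chi(k+6)=-\chi(k)$.

\smallskip\noindent
Part (ii). \emph{The cancellation.} Put
\begin{align*}
\Omega_j&=\Omega(\tau_j,z),&\sigma_j&=\sigma(\tau_j,z),&\eta_j&=\eta(\tau_j),\\
\Omega_\infty&=\ell\,\Omega(\ell^2\tau,\ell z),&\sigma_\infty&=\sigma(\ell^2\tau,\ell z)/\ell,&\eta_\infty&=\eta(\ell^2\tau),
\end{align*}
and let $J=\Omega_0+\dots+\Omega_{\ell-1}-\chi(\ell)\Omega_\infty$. Since $Z(\tau_j)=\eta_\infty/\eta_j$, equation \eqref{eq:U} gives
\begin{equation}\label{eq:GJ}
\ell\,G(\ell\tau,z)=z\,\eta_\infty J.
\end{equation}
Apply \eqref{eq:shift} with $m=\ell$ to $\Omega_0,\dots,\Omega_{\ell-1}$ and add. Only the terms with $\ell\mid k$ remain. They cancel against the terms obtained by applying \eqref{eq:shift} with $m=1$ to $-\chi(\ell)\Omega_\infty$. Hence
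$$
J(z+2\pi i\ell\tau)=-q^{3\ell^2/2}\zeta^{3\ell}J(z).
$$
By \eqref{eq:sigmatrans}, the function $J(z)\,\sigma(\ell\tau,z)^{3\ell}$ is elliptic for $\Lambda$. It is even, it vanishes at $0$, and its only poles are simple poles at the nonzero $\ell$-torsion points.

\smallskip\noindent
Part (iii). \emph{The residues.} The residue of $\Omega$ at $0$ is $1/\eta$. So by \eqref{eq:sigmatrans} and \eqref{eq:shift}, its residue at any point $P$ of its lattice of poles is $1/(\eta\,\sigma'(P)^3)$. Therefore $\Omega_j$ has residue $1/(\eta_j\sigma_j'(P)^3)$ at any $P$ representing a point of $H_j$, and this includes $j=\infty$. By \eqref{eq:sigmatrans}, $\sigma_j(z)/\sigma(\ell\tau,z)^\ell$ is elliptic for $\Lambda$. Its divisor and its leading term at $0$ show that
\begin{equation}\label{eq:kernel}
\sigma_j(z)=\sigma(\ell\tau,z)^\ell\,\psi_j(\wp(z)).
\end{equation}
Thus $\eta_\infty J\,\sigma(\ell\tau,z)^{3\ell}$ has residue $Z_j/(\psi_j'(x_P)y_P)^3$ at each nonzero $P\in H_j$. The double sum in \eqref{eq:Gformula} has the same poles and residues, and it also vanishes at $0$. So the two functions are equal, and \eqref{eq:Gformula} follows from \eqref{eq:GJ}.

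\smallskip\noindent
Part (iv). \emph{Modularity.} Multiplying \eqref{eq:Gformula} by $e^{\ell E_2(\ell\tau)z^2/8}$ replaces $\sigma$ by $\sigma_W$. The factor that accompanies $Z_j/\ell$ is then a function of the triple $(\Lambda,H_j,z)$ which is invariant under rescaling. So its coefficient of $z^w$ is a weakly holomorphic form of weight $w$ on $\Gamma_0(\ell)$, evaluated at $\tau_j$ if $j<\ell$ and at $\ell\tau$ if $j=\infty$. It is the same form $f$ for all $j<\ell$; call the last one $\tilde f$. By \eqref{eq:U}, the coefficient in the statement is $U(Zf)-\chi(\ell)\tilde f/\ell$. This is a weakly holomorphic form on $\Gamma_0(\ell)$, and by \eqref{eq:Gdef} it lies in $\Q[[q]]$.
\end{proof}

\section{The Congruences}\label{sec:congs}

From now on $\ell=5$ or $7$, so that $\chi(\ell)=-1$. We put $\cO=\Z_{(\ell)}$ and
$$
d=\frac{\ell-1}2,\qquad \lambda=\frac1{\ell-1},\qquad \rho=\frac{12}{\ell^2-1}.
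$$
Thus $(d,\lambda,\rho)$ is $(2,\frac14,\frac12)$ or $(3,\frac16,\frac14)$, and in both cases $\rho(d-1)/d=\lambda$.

\subsection{Quasimodular forms modulo powers of $5$ and $7$}

\begin{theorem}\label{thm:quasi}
Let $f\in\cO[E_2,E_4,E_6]$ have weight $w$, and write $f/E(q)=\sum c_f(n)q^n$. If $24n\equiv1\pmod{\ell^a}$, then
$$
c_f(n)\equiv0\pmod{\ell^{e(a)-\fl{w\lambda}}}.
$$
\end{theorem}

Let $U_af=U(Zf)$ for odd $a$, and $U_af=Uf$ for even $a$. Put
$$
L_a=U_a\cdots U_2U_1,\qquad L_a'=U_a\cdots U_2,
$$
where $L_0$ and $L_1'$ are the identity. For any power series $f$, induction on $a$ gives
\begin{equation}\label{eq:La}
L_af=\begin{cases}
E(q^\ell)\sum_m c_f\bigl(\ell^am-\frac{\ell^{a+1}-1}{24}\bigr)q^m&\text{for $a$ odd,}\\[4pt]
E(q)\sum_m c_f\bigl(\ell^am-\frac{\ell^a-1}{24}\bigr)q^m&\text{for $a$ even.}
\end{cases}
\end{equation}
So $L_af\equiv0\pmod{\ell^N}$ if and only if $c_f(n)\equiv0\pmod{\ell^N}$ whenever $24n\equiv1\pmod{\ell^a}$.

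We use the following functions on $\Gamma_0(\ell)$, of weights $0$, $\ell-1$ and $2$:
$$
Y=\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)^{12/d},\qquad A=\frac{\eta(\tau)^{2\ell}}{\eta(\ell\tau)^2},\qquad \cE=\frac{\ell E_2(\ell\tau)-E_2(\tau)}{\ell-1}.
$$
The first is a Hauptmodul, and $\cM_0=\Q[Y]$. Let $h=1+22Y+125Y^2$ if $\ell=5$, and $h=1+13Y+49Y^2$ if $\ell=7$. Then
\begin{equation}\label{eq:Eh}
\cE^d=Ah^{d-1}.
\end{equation}
For even $w\ge0$, write $(d-1)w/2=md+\nu(w)$ with $0\le\nu(w)<d$, and put $F_w=\cE^{w/2}h^{-m}$. Then $F_w^d=A^{w/2}h^{\nu(w)}$, so $F_w\in\cM_w$. We have
\begin{equation}\label{eq:E4E6}
\begin{aligned}
\ell=5:\quad E_4&=F_4\,(1+2\cdot5^3Y+5^5Y^2),\\
E_6&=F_6\,(1-4\cdot5^3Y-5^6Y^2),\\
\ell=7:\quad E_4&=F_4\,(1+5\cdot7^2Y+7^4Y^2),\\
E_6&=F_6\,(1-10\cdot7^2Y-9\cdot7^4Y^2-2\cdot7^6Y^3-7^7Y^4).
\end{aligned}
\end{equation}
The identities \eqref{eq:Eh} and \eqref{eq:E4E6} are classical. Each relates entire forms of weight at most $6$ on $\Gamma_0(\ell)$, so it can be checked on the coefficients up to $q^4$.

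\begin{lemma}\label{lem:basis}
$\cM_w=F_w\,\Q[Y]$.
\end{lemma}

\begin{proof}
If $f\in\cM_w$, then $f/F_w\in\Q(Y)$, and $(f/F_w)^dh^{\nu(w)}=f^d/A^{w/2}$ lies in $\Q[Y]$. Since $h$ is squarefree and $\nu(w)<d$, the function $f/F_w$ is a polynomial.
\end{proof}

Let $\cQ_w=\bigoplus_{0\le i\le w/2}E_2^i\cM_{w-2i}$. It has a basis consisting of the monomials $E_2^iF_{w-2i}Y^j$, all of which lie in $\cO[[q]]$. We give such a monomial the \emph{degree}
$$
x=\frac{i(d-1)+\nu(w-2i)}{d}+j,\qquad\text{so that}\qquad x\equiv\frac{\nu(w)}d\equiv-w\lambda\pmod1.
$$
For $r=\rho$ or $\ell\rho$ and $f\in\cQ_w$, define
$$
v_r(f)=\min\,(v(c)-rx),
$$
where the minimum is over the monomials, and $c$ is the coefficient of the monomial in $f$. We have $v_r(h)=-r$ for both values of $r$, and $F_wF_{w'}$ is $F_{w+w'}$ or $hF_{w+w'}$. Hence $v_r(ff')\ge v_r(f)+v_r(f')$. By \eqref{eq:E4E6},
\begin{equation}\label{eq:vE}
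v_r(E_{\ell-1})=0,\qquad v_r(E_2)=v_r(\cE)=v_r(E_{\ell+1})=-\frac{r\lambda}{\rho},
\end{equation}
and every $f\in\cO[E_4,E_6]$ of weight $k$ satisfies
\begin{equation}\label{eq:levelone}
v_\rho(f)\ge-\frac{k}{\ell^2-1}.
\end{equation}
We call $f\in\cQ_w$ \emph{cuspidal} if only monomials with $j\ge1$ occur in it.

Both $v_\rho$ and $v_{\ell\rho}$ are governed by a single valuation. Put $Y_1=Y(\ell\tau)$, and give $\Q(Y_1)$ the Gauss valuation
$$
V\Bigl(\sum c_jY_1^j\Bigr)=\min\,(v(c_j)-\ell\rho j).
$$
Fix an extension of $V$ to the algebraic closure $\mathbb F$ of $\Q(Y_1)$ in the field of Puiseux series in $q$ over $\overline\Q$. Let $\kappa=A(\ell\tau)^{\lambda}=1+O(q)$. The series $E_2(\ell\tau)/\kappa^2$ is transcendental over $\mathbb F$, and we take the Gauss extension of $V$ that gives it the value $-\ell\lambda$. If $f$ is a quasimodular form of weight $w$ on any congruence subgroup, with algebraic coefficients, we write $V(f)$ for $V(f/\kappa^w)$.

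\begin{lemma}\label{lem:V}
For $f\in\cQ_w$ and $0\le j<\ell$,
$$
V(f(\ell\tau))=v_{\ell\rho}(f),\qquad V(Z(\tau_j))=-\tfrac12,\qquad V(f(\tau_j))\ge v_\rho(f).
$$
\end{lemma}

\begin{proof}
The first assertion follows from the definitions and from $F_w^d=A^{w/2}h^{\nu(w)}$. For the second we use the modular equations of \cite{Wa}, as recorded in \cite{Ga12}:
\begin{align*}
Z^5&=(25Z^4+25Z^3+15Z^2+5Z+1)Y_1,\\
Z^7&=(343Z^6+343Z^5+147Z^4+49Z^3+21Z^2+7Z+1)Y_1^2\\
&\qquad+(49Z^6+35Z^5+7Z^4)Y_1.
\end{align*}
In each of them the coefficient of $Z^{\ell-i}$ has valuation at least $-i/2$, with equality for $i=\ell$. So every root has valuation $-\frac12$, and each $Z(\tau_j)$ is a root. Next,
$$
YY_1=Z^{12/d},\qquad \bigl(A(\tau)/A(\ell\tau)\bigr)^{6/d}=Y_1/Y^\ell.
$$
Since $6/d=(\ell+1)\rho$, these give $V(Y(\tau_j))=-\rho$ and $V(A(\tau_j))=0$. Hence $V(F_w(\tau_j))\ge-\rho\nu(w)/d$. Finally,
\begin{equation}\label{eq:E2}
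E_2(\tau)=\ell E_2(\ell\tau)-(\ell-1)\cE(\tau)
\end{equation}
shows that $V(E_2(\tau_j))\ge-\lambda$. The third assertion follows.
\end{proof}

\begin{corollary}\label{cor:U}
Let $f\in\cQ_w$ and $\varepsilon\in\{0,1\}$. Then $U(Z^\varepsilon f)\in\cQ_w$, and
\begin{equation}\label{eq:Ubound}
v_{\ell\rho}(U(Z^\varepsilon f))\ge v_\rho(f)-1-\tfrac\varepsilon2.
\end{equation}
If $\varepsilon=1$ or $f$ is cuspidal, then $U(Z^\varepsilon f)$ is cuspidal.
\end{corollary}

\begin{proof}
For $g\in\cM_{w-2i}$, equation \eqref{eq:E2} gives
$$
U(Z^\varepsilon E_2^ig)=\sum_{t=0}^i\binom it\ell^t(1-\ell)^{i-t}E_2^t\,U(Z^\varepsilon\cE^{i-t}g).
$$
This proves the first and last assertions. The inequality follows from \eqref{eq:U} and Lemma \ref{lem:V}.
\end{proof}

In weights $0$ and $2$, \eqref{eq:Ubound} gives the matrix estimates of \cite{Wa} and \cite{Ga12}. It is also a form of the bound for $U$ on overconvergent modular forms in \cite{Ka}. What matters here is that it does not depend on $w$.

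\begin{lemma}\label{lem:iterate}
Let $f\in\cQ_w$ and $a\ge1$.
\begin{enumerate}
\item[(i)] If $f$ is cuspidal and $v_{\ell\rho}(f)\ge-w\lambda-\frac32$, then $L_a'f\equiv0\pmod{\ell^{e(a)-\fl{w\lambda}}}$.
\item[(ii)] If $v_\rho(f)\ge-w\lambda$, then $L_af\equiv0\pmod{\ell^{e(a)-\fl{w\lambda}}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{cor:U}, (ii) follows from (i). Put $x_0=1+\nu(w)/d$. The degrees that occur in a cuspidal element of $\cQ_w$ are among $x_0,x_0+1,\dots$. For $m\in\Z$, say that $g\in\cQ_w$ has \emph{type $m$} if it is cuspidal and $v_\rho(g)\ge m-\rho x_0$. This implies that $g\equiv0\pmod{\ell^m}$.

We claim that a cuspidal $g$ has type $m$ as soon as
\begin{equation}\label{eq:round}
v_{\ell\rho}(g)+\ell\rho x_0>m-1.
\end{equation}
Indeed, a coefficient in degree $x_0+i$ then has valuation greater than $m-1+\ell\rho i$. This valuation is at least $m+\rho i$: for $i=0$ because it is an integer, and for $i\ge1$ because $(\ell-1)\rho>1$.

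Let $\omega=w\lambda-\fl{w\lambda}$. Either $\omega=0$ and $x_0=1$, or $0<\omega\le\frac23$ and $x_0=2-\omega$. Since $\ell\rho\ge\frac74$, we have $\ell\rho x_0-\omega-\frac32\ge\frac16$ in both cases. By \eqref{eq:round}, $f$ has type $1-\fl{w\lambda}$.

If $g$ has type $m$, then \eqref{eq:Ubound} gives
$$
v_{\ell\rho}(U(Z^\varepsilon g))+\ell\rho x_0\ge m+(\ell-1)\rho-1-\tfrac\varepsilon2.
$$
The right side exceeds $m$, except when $\ell=7$ and $\varepsilon=1$, where it equals $m$. So $U(Z^\varepsilon g)$ has type $m$ in the exceptional case and type $m+1$ otherwise. By induction, $L_a'f$ has type $e(a)-\fl{w\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
By \eqref{eq:vE} and \eqref{eq:levelone} we have $v_\rho(f)\ge-w\lambda$. Now apply Lemma \ref{lem:iterate}(ii) and \eqref{eq:La}.
\end{proof}

\subsection{The crank modulo powers of $5$ and $7$}

The Taylor coefficients of $E(q)C(e^z;q)$ are sums of quasimodular forms \cite{AtG}. They have denominators, however, and Theorem \ref{thm:quasi} alone would lose too much. We need to estimate $v_\rho$ on them directly.

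Let $\mathsf v$ be one of $v$, $v_\rho$, $v_{\ell\rho}$, $V$. We call a series $\sum_{k\ge0}f_kz^k$ \emph{bounded} for $\mathsf v$ if $\mathsf v(f_k)\ge-k\lambda$ for all $k$. Except when $\mathsf v=v$, it is understood that $f_k$ has weight $k$. Boundedness says that the coefficients become integral when $z$ is replaced by $\ell^\lambda z$. This gives the following rules.
\begin{enumerate}
\item[(B1)] Bounded series form a ring, in which those with constant term $1$ are units.
\item[(B2)] If $u/z$ is a bounded series in $z$ with constant term $1$, then $z/u$ is a bounded series in $u$. A series is then bounded in $z$ if and only if it is bounded in $u$.
\item[(B3)] If $f_0=0$ and $\mathsf v(f_k)\ge-k\lambda+\lambda$ for all $k$, then $\exp(\sum f_kz^k)$ is bounded.
\end{enumerate}
The last rule uses $v(m!)\le(m-1)\lambda$ for $m\ge1$. The same inequality shows that $(e^z-1)/z$ and $2\sinh(z/2)/z$ are bounded for $v$. Note that \eqref{eq:moddef} says that $\ell^{-N}\sum p_kz^k$ is bounded for $v$.

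\begin{lemma}\label{lem:ideal}
Let $P\in\Z[\zeta,\zeta^{-1}]$ and $N\ge0$. Then $P\in\fa^N$ if and only if $\ell^{-N}P(e^z)$ is bounded for $v$.
\end{lemma}

\begin{proof}
By (B2) we may expand in $T=\zeta-1$ instead of $z$. By (B1) we may multiply by a power of $\zeta$, and so assume that $P=\sum p_kT^k\in\Z[T]$. Since $\Phi_\ell\equiv T^{\ell-1}\pmod\ell$, we have $\fa=(\ell,T^{\ell-1})$. Both generators become bounded on division by $\ell$, which proves one implication. Conversely, if $v(p_k)\ge N-k\lambda$, then $v(p_k)\ge N-\fl{k\lambda}$, and so $p_kT^k\in\fa^N$.
\end{proof}

\begin{lemma}\label{lem:sigma}
The series $\sigma(\tau,z)/z$ is bounded for $v_\rho$.
\end{lemma}

\begin{proof}
The factor $e^{E_2z^2/24}$ in \eqref{eq:sigma} is bounded by \eqref{eq:vE} and (B3). To treat $\sigma_W$, let $u=z+\cdots$ be the odd series for which $u^{-2}$ is the Weierstrass function of $2\pi i(\Z+\tau\Z)$. The differential equation of that function gives
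$$
\frac{dz}{du}=\Bigl(1-\frac{E_4}{48}u^4+\frac{E_6}{864}u^6\Bigr)^{-1/2}=\sum_{k\text{ even}}c_ku^k,
$$
where $c_k\in\cO[E_4,E_6]$ has weight $k$. By \eqref{eq:levelone}, every $f\in\cO[E_4,E_6]$ of weight $k$ satisfies
\begin{equation}\label{eq:slack}
v_\rho(f)+k\lambda\ge\frac{k\ell}{\ell^2-1}.
\end{equation}

We first show that $z/u=\sum c_ku^k/(k+1)$ is bounded. We need $v_\rho(c_k)+k\lambda\ge v(k+1)$. If $k=\ell-1$, then $c_k$ is a multiple of $E_{\ell-1}$, and this follows from \eqref{eq:vE}. For every other even $k$ we have $k\ge\ell\,v(k+1)$, and \eqref{eq:slack} suffices.

Next, integrating $(\log\sigma_W)''=-u^{-2}$ twice with respect to $z$ gives
$$
\log\frac{\sigma_W}{u}=-\sum_{\substack{k\ge4\\ k\text{ even}}}\frac{u^k}{k}\sum_{i+j=k}\frac{c_ic_j}{i-1}.
$$
The coefficient of $u^k$ is $\ell^{-t}f$, where $f\in\cO[E_4,E_6]$ has weight $k$ and $t=v(k)+\fl{\log_\ell k}$. We claim that
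$$
v_\rho(f)+k\lambda\ge t+\lambda.
$$
If $t=0$, this follows from \eqref{eq:slack}. If $k=2\ell$, then $t=2$ and $f$ is a multiple of $E_{\ell-1}E_{\ell+1}$, so the left side is at least $-\lambda+2\ell\lambda=2+\lambda$. In all other cases $k\ge t(\ell+1)$. This is immediate for $k<\ell^2$, and for $m=\fl{\log_\ell k}\ge2$ it follows from $t\le2m$ and $\ell^m\ge2m(\ell+1)$. Then \eqref{eq:slack} gives the lower bound $t+t\lambda$, which proves the claim.

By (B3), $\sigma_W/u$ is bounded in $u$. The lemma follows from (B1) and (B2).
\end{proof}

\begin{proof}[Proof of \eqref{eq:crank}]
Write $z/\sigma(\tau,z)=\sum f_wz^w$, so that $f_w\in\cQ_w$. By Lemma \ref{lem:sigma} and (B1), $v_\rho(f_w)\ge-w\lambda$. By Lemma \ref{lem:iterate}(ii) and \eqref{eq:La}, $v(c_{f_w}(n))\ge e(a)-w\lambda$. Comparing \eqref{eq:Cgen} with \eqref{eq:sigma}, we find
$$
C_n(e^z)=\frac{2\sinh(z/2)}{z}\sum_wc_{f_w}(n)z^w\equiv0\pmod{\fa^{e(a)}}.
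$$
Now apply Lemma \ref{lem:ideal}.
\end{proof}

\subsection{The rank modulo powers of $5$ and $7$}

Lemma \ref{lem:iterate} does not apply to the series $D_w$ themselves. It does apply to the $G_w$, which lie in $\cQ_w$ by Theorem \ref{thm:G}, once we have estimated them and removed their constant terms.

\begin{lemma}\label{lem:Gbound}
$v_{\ell\rho}(G_w)\ge-w\lambda-\frac32$.
\end{lemma}

\begin{proof}
We estimate the right side of \eqref{eq:Gformula} with $V$. Put $\beta=1/(\ell^2-1)$, and for $f$ of weight $k$ put $V^*(f)=V(f)+k\ell\beta$. This amounts to dividing $\kappa$ by $\ell^{\ell\beta}$. Since $\lambda=(\ell+1)\beta$, a series is bounded for $V$ exactly when $V^*(f_k)\ge-k\beta$ for all $k$.

With this normalization, regard
$$
y^2=4x^3-\tfrac1{12}E_4(\ell\tau)\,x+\tfrac1{216}E_6(\ell\tau)
$$
as an elliptic curve over the completion of $\mathbb F$. Its nonzero $\ell$-torsion points are the $(x_P,y_P)$. By \eqref{eq:vE} and Lemma \ref{lem:V},
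$$
V^*(E_{\ell+1}(\ell\tau))=0,\qquad V^*(E_{\ell-1}(\ell\tau))=\frac{\ell}{\ell+1}.
$$
Since $E_8=E_4^2$, one of $E_4(\ell\tau)$, $E_6(\ell\tau)$ is a unit and the other lies in the maximal ideal. So the curve has good reduction. The form $E_{\ell-1}$ lifts the Hasse invariant, so the reduction is supersingular.

Let $t=-2x/y$ be the parameter of the formal group. In the series $[\ell](t)=\ell t+\cdots$, the coefficient of $t^m$ is divisible by $\ell$ for $m<\ell$. It lies in the ideal generated by $\ell$ and the Hasse invariant for $\ell\le m<\ell^2$, and it is a unit for $m=\ell^2$. Hence the Newton polygon begins with the single segment from $(1,1)$ to $(\ell^2,0)$. (This is the boundary case in the theory of the canonical subgroup \cite[Chapter 3]{Ka}.) So every nonzero $\ell$-torsion point lies in the formal group and has $V^*(t(P))=\beta$.

If $P\ne\pm Q$ are two such points, then $V^*(t(P)\pm t(Q))=\beta$, because the formal group law is additive to first order. The series $t^2x=1+O(t^4)$ is even and has integral coefficients. Hence $x_P$, $x_P-x_Q$ and $y_P$ have $V^*$ equal to $-2\beta$, $-2\beta$ and $-3\beta$. Equivalently,
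\begin{equation}\label{eq:torsion}
V(x_P)=V(x_P-x_Q)=-2\lambda,\qquad V(y_P)=-3\lambda.
\end{equation}
In particular,
\begin{equation}\label{eq:denominator}
V\bigl(\psi_j'(x_P)^3y_P^2\bigr)=-6(d-1)\lambda-6\lambda=-(3\ell-3)\lambda.
\end{equation}

The formal logarithm $z=z(t)$ converges for $V^*(t)>0$, and its zeros are the torsion points of the formal group. By the above, none of the nonzero ones has $V^*(t)>\beta$. The Newton polygon of $z(t)/t$ therefore shows that this series is bounded. By (B2), $z^2\wp(z)$ is bounded. By \eqref{eq:torsion}, so is each $z^2(\wp(z)-x_P)$, and these series have constant term $1$. Lemmas \ref{lem:V} and \ref{lem:sigma} show that $\sigma(\tau,z)/z$ is bounded for $V$. By \eqref{eq:kernel} with $j=0$, the same holds for $(\sigma(\ell\tau,z)/z)^\ell$.

So each term of \eqref{eq:Gformula} is a bounded series multiplied by
$$
\frac{Z_j}{\ell}\cdot\frac{z^{3-3\ell}}{\psi_j'(x_P)^3y_P^2}.
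$$
We have $V(Z_j/\ell)\ge-\frac32$. By \eqref{eq:denominator}, the coefficient of $z^w$ in this term has $V\ge-w\lambda-\frac32$. Lemma \ref{lem:V} completes the proof.
\end{proof}

\begin{lemma}\label{lem:D}
If $w\ge4$ is even and $a\ge1$, then $L_aD_w\equiv0\pmod{\ell^{e(a)-\fl{w\lambda}}}$.
\end{lemma}

\begin{proof}
Put $b=\fl{w\lambda}$, and note that $w-1-b\ge2$. We first show that
\begin{equation}\label{eq:LG}
L_a'G_w\equiv0\pmod{\ell^{e(a)-b}}.
\end{equation}
By \eqref{eq:Gdef}, the value of $G$ at $q=0$ is $z/(2\sinh(\ell z/2))$. Define $K_w\in\cQ_w$ by
\begin{equation}\label{eq:K}
K=\sum_wK_wz^w=e^{\ell(\cE-E_2)z^2/8}\,\frac{\sqrt{\cE}\,z}{2\sinh(\ell\sqrt{\cE}\,z/2)}.
\end{equation}
By Theorem \ref{thm:G}, the coefficients of $e^{\ell E_2z^2/8}(G-K)$ are modular forms that vanish at $q=0$. So $G_w-K_w$ is cuspidal. Since $v_{\ell\rho}(\ell\cE)=v_{\ell\rho}(\ell E_2)=-\lambda$, the series $\ell K$ is bounded for $v_{\ell\rho}$, by (B1) and (B3). Lemmas \ref{lem:Gbound} and \ref{lem:iterate}(i) now give \eqref{eq:LG} with $G_w-K_w$ in place of $G_w$.

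It remains to treat $K_w$. By \eqref{eq:E2}, $\cE-E_2=\ell(\cE-E_2(\ell\tau))$. So \eqref{eq:K} shows that $K_w=\ell^{w-1-b}k$, where $k$ is a homogeneous polynomial of degree $w/2$ in $\cE$ and $E_2(\ell\tau)$ with coefficients in $\cO$. This is enough when $a\le2$, since then $e(a)\le2$.

Let $a\ge3$. The form $Uk$ is an $\cO$-linear combination of the forms $E_2^{w/2-m}U(\cE^m)$. Suppose $m\ge1$. A coefficient of $U(\cE^m)$ in degree $x$ has nonnegative valuation, because $U(\cE^m)\in\cO[[q]]$. By \eqref{eq:Ubound} its valuation is also at least $\ell\rho x-m\lambda-1$. It is therefore at least
$$
\frac{\ell\rho x-m\lambda-1}{\ell}\ge\rho x-m\lambda.
$$
Hence $v_\rho(Uk)\ge-w\lambda$. By Lemma \ref{lem:iterate}(ii), $L_a'k=L_{a-2}(Uk)$ vanishes modulo $\ell^{e(a-2)-b}$. Since $e(a-2)+2\ge e(a)$, this proves \eqref{eq:LG}.

Finally, \eqref{eq:Gdef} gives
$$
L_1D_w=G_w-\ell^{w-1}D_w(\ell\tau),\qquad L_aD_w=L_a'G_w-\ell^{w-1}L_{a-2}D_w\quad(a\ge2).
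$$
By \eqref{eq:Ddef} and the case $N=0$ of Lemma \ref{lem:ideal}, $\ell^bD_w\in\cO[[q]]$. As $w-1\ge3$, the lemma follows from \eqref{eq:LG} by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
By \eqref{eq:Ddef},
$$
\frac{z\,R_n(e^z)}{2\sinh(z/2)}=\sum_{w\text{ even}}c_{D_w}(n)z^w.
$$
Andrews \cite{An} proved that $\spt(n)=np(n)-\frac12N_2(n)$, where $N_2(n)$ is the second rank moment. So the first two coefficients are
$$
c_{D_0}(n)=p(n),\qquad c_{D_2}(n)=\tfrac12N_2(n)-\tfrac1{24}p(n)=\bigl(n-\tfrac1{24}\bigr)p(n)-\spt(n).
$$
By \eqref{eq:watson}, \eqref{eq:La} and Lemma \ref{lem:D}, the series is congruent to $-\spt(n)z^2$ modulo $\fa^{e(a)}$. Now multiply by the bounded series $2\sinh(z/2)/z$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
The series $2z\sinh(z/2)$ is bounded, and $e(a)\ge\fl{(a+1)/2}$. So \eqref{eq:rank1} follows from \eqref{eq:obstruction}, \eqref{eq:garvan1} and Lemma \ref{lem:ideal}. For $a\ge3$, both $e(a)$ and $c(a)$ are at least $e(a-2)+1$. So \eqref{eq:rank2} follows in the same way from \eqref{eq:garvan2}, on applying \eqref{eq:obstruction} to $n$ and to $n'$.

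If $R_n\in\fa^N$, then $\ell^N$ divides $p(n)$ and $N_2(n)$, because $2\lambda<1$. Hence it divides $\spt(n)$. Now take $n$ to be the least positive solution of $24n\equiv1\pmod{\ell^a}$. We have $\spt(4)=10$ and $\spt(5)=14$. By \cite[Section 3]{Ga12}, $\spt(24)\equiv-5\pmod{25}$ and $\spt(47)\equiv-7\pmod{49}$. Since $c(a)>\fl{(a+1)/2}$ for $a\ge3$, induction with \eqref{eq:garvan2} gives $v(\spt(n))=\fl{(a+1)/2}$. So the exponent in \eqref{eq:rank1} cannot be increased.
\end{proof}

\section{Residue classes, moments and higher order spt-functions}\label{sec:apps}

Throughout this section $\ell=5$ or $7$, and $24n\equiv1\pmod{\ell^a}$.

\begin{corollary}
The congruences \eqref{eq:Mclass} and \eqref{eq:Nclass} hold.
\end{corollary}

\begin{proof}
We work in $\Z[\zeta]/(\zeta^{\ell^j}-1)$, where the coefficients of $C_n$ and $R_n$ are the numbers $M(r,\ell^j,n)$ and $N(r,\ell^j,n)$. In this ring $\Phi_{\ell^j}^2=\ell\,\Phi_{\ell^j}$. So the ideal $\mathfrak b=(\ell,\Phi_{\ell^j})$ satisfies $\mathfrak b^t=\ell^{t-1}\mathfrak b$ for $t\ge1$. Also $\Phi_\ell^{\ell^{j-1}}\equiv\Phi_{\ell^j}\pmod\ell$, so $\fa^{\ell^{j-1}}\subset\mathfrak b$. Now apply \eqref{eq:crank} and \eqref{eq:rank1}.
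\end{proof}

The moments $M_k(n)$ and $N_k(n)$ of \cite{AtG} are the coefficients of $z^k/k!$ in $C_n(e^z)$ and $R_n(e^z)$. Let $s(k)$ be the sum of the digits of $k$ in base $\ell$.

\begin{corollary}\label{cor:moments}
For every even $k\ge2$,
$$
M_k(n)\equiv0,\qquad N_k(n)\equiv-2^{2-k}k\,\spt(n)\pmod{\ell^{e(a)-\fl{s(k)/(\ell-1)}}}.
$$
\end{corollary}

\begin{proof}
Use \eqref{eq:crank}, \eqref{eq:obstruction} and the formula $v(k!)=(k-s(k))\lambda$.
\end{proof}

Thus the loss against Watson's exponent is at most logarithmic in the order of the moment, and for infinitely many orders there is no loss.

\begin{corollary}\label{cor:sptk}
For every $k\ge1$ the congruence \eqref{eq:sptk} holds, and
\begin{align*}
\spt_k(n)&\equiv0\pmod{\ell^{\fl{(a+1)/2}-\fl{2k/(\ell-1)}}},\\
\spt_k(n)+\ell\spt_k(n')&\equiv0\pmod{\ell^{e(a-2)+1-\fl{2k/(\ell-1)}}}\qquad(a\ge3).
\end{align*}
\end{corollary}

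\begin{proof}
By definition \cite{Ga11}, $\spt_k(n)$ is the difference of the symmetrized crank and rank moments of order $2k$. With $\zeta=1+T$, it is the coefficient of $T^{2k}$ in $\zeta^{k-1}(C_n-R_n)$. The two displayed congruences follow from Theorem \ref{thm:main}, since $\fa=(\ell,T^{\ell-1})$. By \eqref{eq:crank}, \eqref{eq:obstruction} and (B2),
$$
\spt_k(n)\equiv\gamma_k\spt(n)\pmod{\ell^{e(a)-\fl{2k\lambda}}},
$$
where $\gamma_k$ is the coefficient of $T^{2k}$ in $T(1+T)^{k-3/2}\log(1+T)$. This is the derivative of $\binom{x}{2k-1}$ at $x=k-\frac32$. At that point the factors of the numerator are $\pm\frac12,\dots,\pm(k-\frac32)$ and $-(k-\frac12)$. The reciprocals of the paired factors cancel, and so
$$
\gamma_k=\frac{(-1)^{k-1}}{(2k-1)!}\prod_{i=1}^{k-1}\bigl(i-\tfrac12\bigr)^2=\frac{(-1/16)^{k-1}}{2k-1}\binom{2k-2}{k-1}.\qedhere
$$
\end{proof}

Theorem \ref{thm:quasi} applies to other statistics as well. Let $\phi$ be a shifted symmetric polynomial on partitions, with rational coefficients. Bloch and Okounkov \cite{BlO} showed that $E(q)\sum_\pi\phi(\pi)q^{|\pi|}$ lies in $\Q[E_2,E_4,E_6]$. Hence the sum of $\phi$ over the partitions of $n$ vanishes modulo $\ell^{e(a)-c}$, where $c$ depends only on $\phi$.

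We illustrate Corollaries \ref{cor:moments} and \ref{cor:sptk} with $\ell=5$. If $24n\equiv1\pmod{5^a}$, then
\begin{align*}
M_6(n)\equiv M_{10}(n)\equiv M_{26}(n)\equiv M_{30}(n)\equiv M_{50}(n)&\equiv0\pmod{5^a},\\
8N_6(n)+3\spt(n)\equiv2^{23}N_{26}(n)+13\spt(n)&\equiv0\pmod{5^a},\\
24\spt_2(n)+\spt(n)&\equiv0\pmod{5^{a-1}}.
\end{align*}

\end{document}
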